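\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.75cm,right=1.75cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{A method for calculating entropy production from a few visible states, without timing any transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy production rate of a Markovian system can be calculated by counting cycles in the sequence of states that it visits, provided that no cycle is hidden. Here, I show how to dispense with that proviso. The data are the untimed sequences of visible states seen in many observation windows of one fixed length. Their probabilities determine every waiting-time distribution between visible events, whatever the hidden network and the initial distribution. For an arbitrary known graph, I give a necessary and sufficient condition for these data to fix the entropy production up to finitely many values, and a graphical condition under which they fix it uniquely. On a $d$-dimensional rectangular lattice of any size, $d+1$ visible states determine the exact entropy production for almost all rates. On a large lattice, fewer than $d$ states cannot do so even with perfect timing.
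\end{abstract}

\section{Introduction}

The entropy production rate measures how far from equilibrium a molecular system operates. For a Markov jump process with known rates it is given by a closed formula \cite{Schnakenberg}. An experiment, however, usually resolves only a few states, and it may not resolve the times at which transitions occur. Ref.~\cite{Seifert} reviews what can be inferred from partial observations.

Most available methods give lower bounds. These come from the irreversibility of the observed sequence \cite{Roldan}, from minimization over hidden models \cite{Skinner,Ehrich}, or from waiting times between visible events \cite{Harunari,vanderMeer,Snippets}. Gu has recently sharpened the waiting-time bound by reconstructing the excursions between observed states \cite{Gu}. Such bounds in general miss part of the dissipation when a driven cycle lies among the hidden states.

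A second line of work recovers the rates on a known graph from time-resolved data. Wu and Jia reduce this problem to the unique solvability of a system of equations \cite{WuJia}, and related questions are studied for compartmental models \cite{Meshkat}. A general sufficient condition is that the visible states form a zero forcing set \cite{Burgarth,vanWaarde}. Such sets can be large: the smallest has $L$ states on an $L\times L$ lattice and $2^{d-1}$ states on the $d$-dimensional hypercube \cite{AIM}.

Biddle \cite{Biddle} showed that timing can be avoided altogether. Building on Refs.~\cite{BG,PGJ}, he expressed the exact entropy production through cycle counts and the total observation time. His method tolerates hidden transitions only if they contain no cycle, so on a lattice a finite fraction of all states must be visible. It can use many short trajectories, provided that each is long enough for the fluxes to converge.

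I also use untimed sequences from many trajectories, and I take these to have a common known duration. There are three main results.
\begin{enumerate}
\item Untimed sequences from windows of a single length, however short, determine all the waiting-time distributions (Theorem~\ref{thm:window}). Whatever the timed methods above can identify is therefore identified without timing.
\item For any graph, the entropy production is fixed up to finitely many values if and only if every cycle current and affinity is. This is decided by the rank of a Jacobian (Theorem~\ref{thm:rank}).
\item Far fewer states than a zero forcing set can fix the entropy production uniquely (Theorem~\ref{thm:graph}). On a $d$-dimensional lattice $d+1$ states suffice for almost all rates, and on large lattices this is within one state of the optimum (Theorem~\ref{thm:lattice}).
\end{enumerate}

\section{Definitions and Scope}

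Consider a continuous-time Markov process on a connected graph $G$ with $N\ge2$ states and $E$ undirected edges. Each edge can be crossed in both directions, with positive constant rates $\ell(i\to j)$ and $\ell(j\to i)$. The generator $M$ has off-diagonal entries $M_{ij}=\ell(i\to j)$ and zero row sums, and its steady state is $p^*$. A statement holds for \emph{almost all} rates if the exceptions have Lebesgue measure zero in $(0,\infty)^{2E}$. Except in Theorem~\ref{thm:window}, the graph is assumed known.

A nonempty set $B$ of $k$ states is \emph{visible}. The detector displays the name of the current state if it is visible, and a single blurred symbol $*$ otherwise. The system is watched in independent windows of fixed length $\tau>0$. Each window starts from the same distribution $p^0$, which may be unknown and need not be stationary. The \emph{record} of a window lists the symbols displayed, in order, with each uninterrupted stay written once. A typical record is $a*b*b*$. It contains no times.

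More generally, let certain disjoint, nonempty sets of transitions be detected as \emph{events} $e,f,\dots$, and let $M_e$ be the matrix of the rates that produce $e$. Following Ref.~\cite{Snippets}, an event is \emph{Markovian} if it erases the memory of the past. Here this means that $M_e=\beta_e\alpha_e$, with $\beta_e$ a nonnegative column vector and $\alpha_e$ a probability row vector. A single visible transition is Markovian. So is each change of symbol $a\to b$, $a\to *$ or $*\to b$, because its matrix has only one nonzero row or column.

With $M_0=M-\sum_eM_e$, the density for the first event to be $e$ at time $t$, and the density for $f$ to be the next event a time $t$ after $e$, are
\begin{equation}
\phi_e(t)=p^0\exp(tM_0)\beta_e,\qquad \psi_{ef}(t)=\alpha_e\exp(tM_0)\beta_f .
\end{equation}
From every state some event eventually occurs, so all eigenvalues of $M_0$ have negative real part. The Laplace transforms $\hat\phi_e$ and $\hat\psi_{ef}$ are therefore rational, vanish at infinity, and have their poles in $\operatorname{Re}s<0$.

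\subsection{Illustrative example}

The \emph{lattice} with sides $L_1,\dots,L_d\ge1$ has states $x\in\prod_i\{0,\dots,L_i\}$ and an edge between $x$ and $x+\mathbf e_i$ whenever both are states. The rates are arbitrary and may differ from edge to edge. The coordinates may count ligands, modifications or copies of $d$ species. The case $L_i=1$ is the hypercube, which describes a molecule with $d$ distinguishable binding sites. Hill's membrane transporter \cite{Hill}, the example used in Ref.~\cite{Biddle}, is the lattice with sides $2$ and $1$: it has three binding levels and faces either inward or outward.

\section{Entropy Production in Markov Processes}

Set Boltzmann's constant to one and write $F_{ij}=p_i^*\ell(i\to j)$. The steady-state entropy production rate is
\begin{equation}
\dot S=\sum_{i,j}F_{ij}\log\frac{F_{ij}}{F_{ji}} ,
\end{equation}
where the sum is over ordered pairs of neighbors. Fix a spanning tree. Each of the remaining $\mu=E-N+1$ edges is a \emph{chord} and closes a cycle $C_\alpha$. Let $J^\alpha$ be the net flux along the chord, and let
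\begin{equation}
Y_\alpha=\prod_{i\to j\in C_\alpha}\frac{\ell(i\to j)}{\ell(j\to i)}=\prod_{i\to j\in C_\alpha}\frac{F_{ij}}{F_{ji}}
\end{equation}
be the exponential of the cycle affinity. Both are rational functions of the rates. Schnakenberg's formula \cite{Schnakenberg} reads
\begin{equation}
\dot S=\sum_{\alpha=1}^{\mu}J^\alpha\log Y_\alpha. \label{eq:schnak}
\end{equation}

The method of Ref.~\cite{Biddle} estimates $Y_\alpha$ by the ratio of forward to backward cycle counts, and $J^\alpha$ by counting crossings of the chord. A cycle among hidden states contains a chord whose crossings cannot be counted. To go further, the factors in Eq.~\ref{eq:schnak} must be recovered indirectly.

\section{Central Result}

A record that is long for its window can occur only if its transitions are unusually fast. The probabilities of records of different lengths thus carry information about time. The following theorem shows that they carry all of it.

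\begin{theorem}\label{thm:window}
Consider two finite irreducible Markov jump processes with the same labels for their events, all of which are Markovian. Their graphs, numbers of states and initial distributions may differ. If, for one $\tau>0$, the untimed sequence of events in $[0,\tau]$ has the same law for both, then they have the same $\phi_e(t)$ and $\psi_{ef}(t)$ for all $e,f$ and all $t\ge0$.
\end{theorem}

The proof rests on a lemma about rational functions.

\begin{lemma}\label{lem:exp}
Let $\gamma,\chi,\tilde\gamma,\tilde\chi$ be nonzero rational functions that vanish at infinity. Suppose that
\begin{equation}
\oint e^{s\tau}\gamma(s)\chi(s)^n\,ds=\oint e^{s\tau}\tilde\gamma(s)\tilde\chi(s)^n\,ds\qquad(n=0,1,2,\dots),\label{eq:contours}
\end{equation}
where the contours enclose all poles. Then $\tilde\gamma(s)=e^{c\tau}\gamma(s+c)$ for some $c\in\mathbb C$.
\end{lemma}

\begin{proof}
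I use a classical fact. If $g_1,\dots,g_m$ are algebraic functions on a disc and no two differ by a constant, then the $e^{g_i}$ are linearly independent over the algebraic functions. To see this, take a shortest relation and divide it by its first term, obtaining $1+\sum_{i\ge2}a_ie^{g_i-g_1}=0$. Its derivative is a shorter relation, so each $a_ie^{g_i-g_1}$ is constant and $e^{g_i-g_1}$ is algebraic. This is impossible, because $g_i-g_1$ has a pole on its compact Riemann surface, and there its exponential has an essential singularity.

Given $z$, take a circle so large that $|z\chi|<1$ on and outside it. Multiply the left side of Eq.~\ref{eq:contours} by $z^n/2\pi i$ and sum over $n$. The residue theorem gives
\begin{equation}
\frac1{2\pi i}\oint\frac{e^{s\tau}\gamma(s)}{1-z\chi(s)}\,ds
=r(z)-\sum_j\frac{\gamma(s_j(z))}{z\,\chi'(s_j(z))}\,e^{\tau s_j(z)} .\label{eq:residues}
\end{equation}
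Here the $s_j(z)$ are the roots of $z\chi(s)=1$, and the rational function $r$ collects the residues at the poles of $\gamma$. I restrict $z$ to a small disc that avoids finitely many exceptional values, so that the roots are simple, analytic in $z$, and distinct from those poles.

There is at least one root, and each is a nonconstant algebraic function. No two roots differ by a constant, since $\chi$ would then be periodic. The same statements hold for the right side of Eq.~\ref{eq:contours}, with roots $\tilde s_j$.

By linear independence, the term containing $s_1$ in Eq.~\ref{eq:residues} must equal exactly one term of the other expansion, with $\tilde s_j=s_1-c$ for a constant $c$. Then $\tilde\chi(s_1-c)=1/z=\chi(s_1)$, so $\tilde\chi(s)=\chi(s+c)$ identically. Equating the two terms now gives $\tilde\gamma(s_1-c)e^{-c\tau}=\gamma(s_1)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
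For a nonempty word $w=e_1\cdots e_m$, put
\begin{equation}
\gamma_w(s)=\frac1s\,\hat\phi_{e_1}(s)\,\hat\psi_{e_1e_2}(s)\cdots\hat\psi_{e_{m-1}e_m}(s).
\end{equation}
The probability that the sequence in $[0,\tau]$ begins with $w$ is
\begin{equation}
Q(w)=\int_0^\tau(\phi_{e_1}*\psi_{e_1e_2}*\cdots*\psi_{e_{m-1}e_m})(t)\,dt=\frac1{2\pi i}\oint e^{s\tau}\gamma_w(s)\,ds .
\end{equation}
It is the same for the two processes. The densities are nonnegative and analytic, so $Q(w)>0$ exactly when $\gamma_w\not\equiv0$. Call such a word \emph{possible}.

Let $w$ be possible and end in $e$. Since $e$ recurs, there is a nonempty word $u$ ending in $e$ such that $wu$ is possible. Then $\gamma_{wu^n}=\gamma_w\chi^n$, where $\chi$ is the product of the $\hat\psi$ along the loop from $e$ through $u$. Lemma~\ref{lem:exp} gives $\tilde\gamma_w(s)=e^{c\tau}\gamma_w(s+c)$, where the tilde marks the second process.

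Both $\gamma_w$ and $\tilde\gamma_w$ have a pole at $0$, and all their other poles lie in $\operatorname{Re}s<0$. The identity makes $c$ a pole of $\gamma_w$ and $-c$ a pole of $\tilde\gamma_w$, so $c=0$. Thus $\tilde\gamma_w=\gamma_w$ for every word, possible or not. Finally, $\hat\phi_e=s\gamma_e$, and $\hat\psi_{ef}=\gamma_{wf}/\gamma_w$ for any possible $w$ that ends in $e$.
\end{proof}

In particular, the bounds of Refs.~\cite{Harunari,vanderMeer,Gu}, which are functionals of the $\psi_{ef}$, are determined by untimed data.

Now return to visible states. After an event that enters $a$, the $\psi_{ef}$ fix the law of the displayed symbol at all later times. They therefore fix $\exp(tM)_{ab}$ for $a,b\in B$, or equivalently the \emph{moments}
\begin{equation}
m^{(n)}_{ab}=(M^n)_{ab},\qquad a,b\in B,\quad n\ge0 .
\end{equation}
Call two rate vectors on $G$ \emph{compatible} if they have the same moments.

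\begin{corollary}\label{cor:moments}
Rate vectors that give the same law of the record are compatible, whatever the initial distributions. Conversely, in the steady state, compatible rate vectors give the same law of the displayed process, even when all times are recorded.
\end{corollary}

\begin{proof}
Only the converse remains. Let $H$ be the set of hidden states. The moments give $M_{BB}$ and the block $\mathsf G(s)=[(s-M)^{-1}]_{BB}$. The Schur complement formula then gives the Laplace transform of the excursion kernel,
\[
M_{BH}(s-M_{HH})^{-1}M_{HB}=s-M_{BB}-\mathsf G(s)^{-1}.
\]
These quantities fix the displayed process started from a visible state. Its long-time limit is the stationary displayed process.
\end{proof}

\subsection{When the entropy production is determined}

One might hope that the total $\dot S$ is sometimes determined although its terms are not. Apart from finite ambiguities and exceptional rates, this never happens.

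Let $r$ be the generic rank of the Jacobian of the moments with respect to the rates. Let $r'$ be the generic rank when all the $J^\alpha$ and $Y_\alpha$ are appended. Only moments with $n<2N$ are needed, because the derivatives of the moments obey the linear recurrence given by the square of the characteristic polynomial of $M$. Almost surely, both ranks are attained at a randomly chosen rate vector.

\begin{theorem}\label{thm:rank}
Let $G$ and $B$ be arbitrary.
\begin{enumerate}
\item[(a)] If $r'=r$, then for almost all rates, $\dot S$ and every $J^\alpha$ and $Y_\alpha$ take only finitely many values on the compatible rate vectors.
\item[(b)] If $r'>r$, then for almost all rates, the values of $\dot S$ on the compatible rate vectors contain an interval.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the field of real rational functions of the rates, and let $\mathcal D$ be the subfield generated over $\mathbb R$ by the moments. Call a rational vector field \emph{silent} if it annihilates $\mathcal D$. By the Jacobian criterion, a function in $\mathcal K$ is algebraic over $\mathcal D$ if and only if every silent field annihilates it. Thus $r'=r$ means that all $J^\alpha$ and $Y_\alpha$ are algebraic over $\mathcal D$.

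In case (a), each of these functions satisfies a polynomial equation whose coefficients are polynomials in the moments. For almost all rates the leading coefficients are nonzero, which leaves finitely many values. Eq.~\ref{eq:schnak} then gives the claim for $\dot S$.

For (b), it suffices to find a silent field $X$ with $X\dot S\not\equiv0$. After denominators are cleared, $X\dot S$ is real-analytic on $(0,\infty)^{2E}$ and hence nonzero almost everywhere. The flow of $X$ then changes $\dot S$ while keeping the moments fixed. So suppose instead that every silent $X$ satisfies
\begin{equation}
0=X\dot S=\sum_\alpha X(J^\alpha)\log Y_\alpha+\sum_\alpha J^\alpha\frac{X(Y_\alpha)}{Y_\alpha}.\label{eq:silent}
\end{equation}
I will show that $r'=r$.

Use as coordinates the $\mu$ chord currents, the $E$ mean fluxes $\bar F_{ij}=(F_{ij}+F_{ji})/2$, and $N-1$ entries of $p^*$. These are rational functions of the rates, and conversely. The mean flux $\bar F_\alpha$ on chord $\alpha$ enters $Y_\alpha$ through the factor
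\[
\frac{\bar F_\alpha+J^\alpha/2}{\bar F_\alpha-J^\alpha/2},
\]
and it enters no other $Y_\beta$. Fix all other coordinates at generic values. If $X(J^\alpha)\not\equiv0$, then Eq.~\ref{eq:silent} makes the logarithm of this factor a rational function of $\bar F_\alpha$. That is impossible, because the derivative of this logarithm has simple poles. Hence $X(J^\alpha)=0$ for every silent $X$, and each $J^\alpha$ lies in the algebraic closure $\overline{\mathcal D}$ of $\mathcal D$ in $\mathcal K$.

Eq.~\ref{eq:silent} now says that $\sum_\alpha J^\alpha\,dY_\alpha/Y_\alpha$ vanishes as a differential of $\mathcal K$ over $\overline{\mathcal D}$. The $J^\alpha$ are coordinates, so they are linearly independent over $\mathbb Q$. A standard lemma \cite{Rosenlicht} states that if $\sum c_\alpha\,du_\alpha/u_\alpha=0$ over a base field of characteristic zero, and the $c_\alpha$ lie in that field and are linearly independent over $\mathbb Q$, then every $u_\alpha$ is algebraic over that field. (Otherwise, the residue at a zero of one $u_\alpha$ would be a nontrivial integer relation among the $c_\alpha$.) Hence every $Y_\alpha$ is algebraic over $\mathcal D$, and $r'=r$.
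\end{proof}

The proof applies unchanged when the moments are replaced by any other rational functions of the rates. This shows why finite windows matter. The long-run frequencies of words in a single untimed trajectory are fixed by the rates of occurrence of the patterns $ab$ and $a*b$. These are fewer than $2k^2$ rational functions. The $2\mu$ functions $J^\alpha,Y_\alpha$ are algebraically independent, as the coordinates above show. A method based only on long-run frequencies can therefore determine $\dot S$ only if
\begin{equation}
k>\sqrt\mu .\label{eq:long}
\end{equation}

\subsection{Hidden states and hidden cycles}

I now give conditions that can be read from the graph. Say that a set $\mathcal R$ of \emph{roots} \emph{covers} a graph $\Gamma$ if it meets every component and the edges can be given positive lengths with the following property: each edge has an endpoint $y$ and a root $a$ such that every shortest path from $a$ to $y$ ends with that edge. This is a variant of the distance-edge-monitoring sets of Ref.~\cite{Foucaud}, in which the lengths may be chosen freely.

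Define the \emph{separated} sets of states as the smallest family that contains $\{b\}$ for each $b\in B$, is closed under unions and complements, and obeys the two rules below. A state $x$ is \emph{resolved} if $\{x\}$ is separated.
\begin{description}
\item[Nearest-state rule.] If $a$ is resolved, $U$ is separated, and a single state of $U$ is nearest to $a$ in number of edges, then that state is resolved.
\item[Deletion rule.] If $U$ consists of resolved states, and $G-U$ is covered by resolved states, then for each $v\in U$ the set of neighbors of $v$ outside $U$ is separated.
\end{description}
The first rule includes zero forcing, in which a resolved state with just one unresolved neighbor resolves that neighbor. The second is what allows much smaller visible sets. Its proof adapts an idea used by Tanigawa to derive global rigidity of frameworks from rigidity after deleting a vertex \cite{Tanigawa}.

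\begin{theorem}\label{thm:graph}
For almost all rates the following hold.
\begin{enumerate}
\item[(a)] If $B$ covers $G$, there are only finitely many compatible rate vectors.
\item[(b)] If every state is resolved, there is only one. The law of the record then determines all rates, and hence $\dot S$.
\end{enumerate}
\end{theorem}

It is convenient to drop the constraint on row sums. A \emph{matrix on} $\Gamma$ is a real matrix with an arbitrary diagonal, nonzero entries in both directions along each edge, and zeros elsewhere. It is \emph{generic} if its diagonal and edge entries are algebraically independent over $\mathbb Q$. Write $\mathbb Q(M)$ for the field that they generate, and $\delta_a$ for the coordinate vector of state $a$.

\begin{lemma}\label{lem:paths}
Let $M$ be a generic matrix on $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is connected and has $N$ states, then $M$ has simple eigenvalues, and for every state $a$ the Hankel matrix $\big((M^{i+j})_{aa}\big)_{0\le i,j<N}$ is nonsingular. In particular, the columns $M^n\delta_a$ span $\mathbb R^N$, and so do the rows $\delta_a^{\mathsf T}M^n$.
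\item[(b)] Let $\mathcal R$ cover $\Gamma$, and let $M'$ be a matrix on $\Gamma$ with $(M'^n)_{ab}=(M^n)_{ab}$ for all $a,b\in\mathcal R$ and all $n$. After conjugation by a diagonal matrix equal to $1$ on $\mathcal R$, the entries of $M'$ are algebraic over $\mathbb Q(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Components can be treated separately, so let $\Gamma$ be connected, with $N$ states and $E$ edges. Choose positive integer lengths $\lambda_{xy}=\lambda_{yx}$ for which all shortest paths are unique. Covering is an open condition on the lengths, so in (b) it can be preserved by perturbing and rescaling. Let $D(x,y)$ denote distance.

Consider the matrices with distinct diagonal entries $z_x$ and edge entries $\epsilon^{\lambda_{xy}}w_{xy}$, where $w_{xy}>0$. For small $\epsilon$ there is a simple eigenvalue $\zeta_x$ near each $z_x$. Its spectral projector $P^x$ is the integral of the resolvent around a small circle centered at $z_x$, divided by $2\pi i$.

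Expand the resolvent in the edge entries. Its $ab$ entry is a sum over walks from $a$ to $b$, and each visit to a state $y$ contributes a factor $(s-z_y)^{-1}$. Only walks that visit $x$ contribute to $P^x_{ab}$. The unique shortest such walk follows the shortest paths from $a$ to $x$ and from $x$ to $b$, and it visits $x$ once. Therefore
\begin{equation}
P^x_{ab}=\epsilon^{D(a,x)+D(x,b)}\,\Pi^x_{ab},\qquad
\Pi^x_{ab}\big|_{\epsilon=0}=w(a\to x)\,w(x\to b)\prod_{y}\frac1{z_x-z_y}\ne0 .\label{eq:proj}
\end{equation}
Here $\Pi^x_{ab}$ is analytic in $(z,w,\epsilon)$, $w(a\to x)$ is the product of the $w$ along the shortest path, and $y$ runs over the other visits of the walk.

The Hankel determinant in (a) equals $\prod_xP^x_{aa}\prod_{x<y}(\zeta_x-\zeta_y)^2$, which is nonzero for small $\epsilon>0$. This determinant and the discriminant are therefore nonzero polynomials in the entries. That proves (a).

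For (b), differentiate the map $(z,\log w)\mapsto(\zeta_x,\log|\Pi^x_{ab}|)$ at $\epsilon=0$, with $a,b\in\mathcal R$. A vector in its kernel leaves $z$ fixed and changes $\log w$ by some $\xi$ with
\begin{equation}
\xi(a\to x)+\xi(x\to b)=0\qquad\text{for all }x\text{ and all }a,b\in\mathcal R ,
\end{equation}
where $\xi$ is summed along shortest paths. Thus $g_x=\xi(a\to x)=-\xi(x\to b)$ does not depend on $a$ or $b$, and it vanishes on $\mathcal R$.

By covering, each edge is the last step $x\to y$ of a shortest path from a root. That path and its reverse give $\xi_{xy}=g_y-g_x$ and $\xi_{yx}=g_x-g_y$. The kernel therefore has dimension at most $N-|\mathcal R|$. The rank is at least $2E+|\mathcal R|$, and this remains true for small $\epsilon>0$.

The moments are $\sum_x\zeta_x^nP^x_{ab}$, with distinct $\zeta_x$ and nonzero $P^x_{ab}$. A variation that leaves all of them stationary leaves each $\zeta_x$ and $P^x_{ab}$ stationary. So their Jacobian also has rank at least $2E+|\mathcal R|$, and that many moments of a generic $M$ are algebraically independent.

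Finally, choose a spanning forest with one root in each tree. Conjugate $M'$ so that the entry from each non-root to its parent equals $1$, which does not change the moments. The remaining $2E+|\mathcal R|$ entries generate a field that contains equally many algebraically independent moments. They are therefore algebraic over the moments, and hence over $\mathbb Q(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Take rates that are algebraically independent over $\mathbb Q$, as almost all are. Let $M$ be their generator and $M'$ a compatible generator. Apply to both the transformation
\begin{equation}
M\longmapsto\Delta(M+\omega I)\Delta^{-1}.\label{eq:gauge}
\end{equation}
Here $\Delta$ is diagonal with one entry equal to $1$, and its other entries and $\omega$ are algebraically independent over $\mathbb Q(M)$. The two matrices still have equal moments. The first is now generic: $\omega$ is a simple eigenvalue with eigenvector $\Delta\mathbf 1$, so the $N+2E$ independent numbers used are algebraic over its $N+2E$ entries. I keep the names $M$ and $M'$ for the transformed matrices.

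Two diagonally conjugate generators are equal, because the null space of each is spanned by $\mathbf 1$. Under the hypothesis of (a), Lemma~\ref{lem:paths}(b) leaves only countably many diagonal conjugacy classes for $M'$. The compatible set is thus countable. It is also semialgebraic, so it is finite.

For (b), Lemma~\ref{lem:paths}(a) says that $M$ is a minimal realization of its moments. By the uniqueness of minimal realizations \cite{Kalman}, any matrix of the same size with these moments has the form
\begin{equation}
M'=TMT^{-1},\qquad T\delta_b=\delta_b,\quad \delta_b^{\mathsf T}T=\delta_b^{\mathsf T}\quad(b\in B).
\end{equation}
I claim that $T$ is block diagonal with respect to every separated set and its complement. If every state is resolved, $T$ is then diagonal, which proves (b). The claim holds for the visible states and is preserved by unions and complements. It remains to check the two rules.

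\emph{Nearest-state rule.} Let $x$ be the nearest state, at distance $n$ from $a$, and write $t=T_{aa}\neq0$. Restrict $M'^nT\delta_a=TM^n\delta_a$ and $\delta_a^{\mathsf T}M'^nT=\delta_a^{\mathsf T}TM^n$ to $U$. This gives
\[
t\,(M'^n)_{xa}\,\delta_x=(M^n)_{xa}\,T\delta_x,\qquad
(M'^n)_{ax}\,\delta_x^{\mathsf T}T=t\,(M^n)_{ax}\,\delta_x^{\mathsf T}.
\]
Since $M$ is generic, $(M^n)_{xa}$ and $(M^n)_{ax}$ are nonzero. Hence row and column $x$ of $T$ vanish off the diagonal.

\emph{Deletion rule.} Conjugating $M'$ by a diagonal matrix multiplies $T$ on the left by that matrix and does not change its block structure. So assume that $T$ is the identity on $U$ and on the set $\mathcal R$ of resolved states that covers $G-U$. Let $M_1,M_1',T_1$ be the restrictions to $G-U$. Then $M_1'=T_1M_1T_1^{-1}$, and the two matrices have the same moments on $\mathcal R$.

By Lemma~\ref{lem:paths}(b), after one more diagonal conjugation, $M_1'$ is algebraic over $\mathbb Q(M_1)$. So is $T_1$, because by Lemma~\ref{lem:paths}(a) it is the unique solution of the linear equations $T_1M_1^n\delta_a=M_1'^n\delta_a$ for $a\in\mathcal R$ and $n\ge0$.

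Now let $W$ be the set of neighbors of $v$ outside $U$. For $x\notin U\cup W$,
\begin{equation}
0=M'_{xv}=\sum_{y\in W}T_{xy}M_{yv},\qquad 0=M'_{vx}=\sum_{y\in W}M_{vy}(T^{-1})_{yx}.
\end{equation}
The entries $M_{yv}$ and $M_{vy}$ do not occur in $M_1$, so they are linearly independent over the algebraic closure of $\mathbb Q(M_1)$. It follows that $T_{xy}=0$ and $(T^{-1})_{yx}=0$ for all such $x$ and all $y\in W$. Inversion preserves block triangular form, so $T_{yx}=0$ as well.
\end{proof}

The same tools bound the number of visible states from below.

\begin{proposition}\label{prop:count}
If $k\le E/N-\tfrac12$, then case (b) of Theorem~\ref{thm:rank} holds.
\end{proposition}

\begin{proof}
By Eq.~\ref{eq:gauge}, Lemma~\ref{lem:paths}(a) also applies to almost all generators. The moments are then determined by $N$ eigenvalues and $N$ rank-one $k\times k$ blocks of spectral projectors, each with $2k-1$ parameters. Hence $r\le2kN$. Also, the nonsingular Hankel matrix expresses the coefficients of the characteristic polynomial rationally in the moments.

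At fixed fluxes, the $N-1$ nontrivial coefficients are independent functions of $p^*$. To see this, write $-M=\operatorname{diag}(q)K$, where $q_i=1/p_i^*$ and $K$ depends only on the fluxes. Up to sign the coefficients are
\[
\kappa_j=\sum_{|I|=j}\det K_{II}\prod_{i\in I}q_i\qquad(1\le j<N),
\]
and all these principal minors are positive. Leave the $q_i$ unconstrained for the moment. The polynomials $\kappa_1,\dots,\kappa_{N-1}$ and $\prod_iq_i$ have leading monomials $q_1,\ q_1q_2,\ \dots,\ q_1\cdots q_N$, so they are algebraically independent.

The rows and columns of $K$ sum to zero, so its principal minors of order $N-1$ are equal. Hence $\kappa_{N-1}/\prod_iq_i$ is proportional to $\sum_i1/q_i$. The functions $\kappa_1,\dots,\kappa_{N-1}$ and $\sum_i1/q_i$ are therefore independent. By homogeneity, the $\kappa_j$ remain independent on the surface $\sum_i1/q_i=1$.

The $2\mu$ independent functions $J^\alpha,Y_\alpha$ depend only on the fluxes. Thus
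\[
r'\ge2\mu+N-1=2E-N+1>2kN\ge r. \qedhere
\]
\end{proof}

\subsection{Lattices of arbitrary size}

\begin{theorem}\label{thm:lattice}
Let $G$ be the lattice with sides $L_1,\dots,L_d\ge1$, where $d\ge2$. For almost all rates the following hold.
\begin{enumerate}
\item[(a)] If the $d$ corners $L_1\mathbf e_1,\dots,L_d\mathbf e_d$ are visible, only finitely many rate vectors are compatible.
\item[(b)] If the origin is visible as well, the law of the untimed record, for any one $\tau>0$ and any unknown $p^0$, determines all rates and hence $\dot S$.
\item[(c)] If $k\le d-\tfrac12-\sum_i(L_i+1)^{-1}$, then wherever the visible states are placed, the compatible values of $\dot S$ contain an interval. This applies to every $k<d$ when all $L_i\ge2d-1$, and to every $k<d/2$ on the hypercube.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (c) is Proposition~\ref{prop:count}, since $E/N=d-\sum_i(L_i+1)^{-1}$.

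\emph{Choice of lengths.} Call $|x|=\sum_ix_i$ the height of $x$, and call the set of states of height $h$ layer $h$. Choose a preferred direction $i_0$, and give the edge $\{y,y+\mathbf e_i\}$ the length
\begin{equation}
1-\eta|y|-\eta^2\,[i=i_0]\,(|y|-y_i),
\end{equation}
where the bracket is $1$ if $i=i_0$ and $0$ otherwise. For small $\eta>0$, a shortest path first minimizes its number of steps, then maximizes the total height of its edges, and then optimizes the last term. A root $\rho$ serves the edge $\{y,y+\mathbf e_i\}$ in either of two cases.

\begin{enumerate}
\item[I.] Suppose that $\rho_i>y_i$ and $\rho_j\le y_j$ for $j\ne i$. A path from $\rho$ to $y$ with fewest steps descends in direction $i$ and ascends in the other directions. Moving an ascent ahead of a descent raises the total height. Every shortest path therefore makes all its ascents first and ends with the given edge.
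\item[II.] Suppose that $i=i_0$ and $\rho\le y$ in every coordinate. All paths from $\rho$ to $y+\mathbf e_i$ with fewest steps have the same total height. The last term is optimal exactly when the steps in direction $i$ come last. Again every shortest path ends with the given edge.
\end{enumerate}
In both cases, the interior states of these paths are strictly higher than $\min(|\rho|,|y|)$. By case I, the corner $L_i\mathbf e_i$ serves every edge in direction $i$. Part (a) follows from Theorem~\ref{thm:graph}(a).

\emph{Covering after deletion.} Let $v$ lie in layer $h<\sum_iL_i$. Let $G_v$ be the graph left after deleting $v$ and all layers below $h$. I claim that $G_v$ is covered by the other states of layer $h$ together with the corners $L_i\mathbf e_i$ that have $L_i>h$. If $v_i=L_i$ for exactly one $i$, choose that direction as $i_0$. Otherwise choose $i_0$ arbitrarily.

Take an edge $\{y,y+\mathbf e_i\}$ of $G_v$. By the observation on heights, the shortest paths in cases I and II stay in $G_v$, so it suffices to find a root of either type. If $L_i>h$, use $L_i\mathbf e_i$. Otherwise, call $\rho$ a candidate if
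\[
|\rho|=h,\qquad\rho_i=L_i,\qquad\rho_j\le y_j\quad(j\ne i).
\]
Candidates exist, because $\sum_{j\ne i}y_j\ge h-y_i>h-L_i\ge0$. Any candidate other than $v$ is a root of type I.

Suppose that $v$ is a candidate. The strict inequality above gives some $j\ne i$ with $v_j<y_j$. If $v_l=L_l$ for some $l\ne i$, then $l\ne j$, and $v+\mathbf e_j-\mathbf e_l$ is another candidate. If there is no such $l$, then $i=i_0$. In that case take any $\rho\le y$ in layer $h$. It differs from $v$, since $\rho_i\le y_i<L_i=v_i$, and it is a root of type II.

Finally, every component contains a root. This is clear for components with an edge and for states of layer $h$. An isolated state above layer $h$ would have to be the top corner, but that corner has $d\ge2$ lower neighbors and at most one of them is deleted. This proves the claim.

\emph{Resolving the layers.} Suppose that all layers up to $h$ are resolved, as is true for $h=0$. By the claim and the deletion rule, the set $N^+(v)$ of upper neighbors of each $v$ in layer $h$ is separated.

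For $h=0$ this set is $\{\mathbf e_1,\dots,\mathbf e_d\}$. Its unique state nearest to $L_i\mathbf e_i$ is $\mathbf e_i$, so the nearest-state rule resolves layer $1$.

For $h\ge1$, let $x$ be in layer $h+1$. If $x$ has two positive coordinates $i$ and $j$, then
\[
\{x\}=N^+(x-\mathbf e_i)\cap N^+(x-\mathbf e_j),
\]
so $x$ is resolved. Otherwise $x=(h+1)\mathbf e_i$, and $\{x\}$ is what remains of $N^+(h\mathbf e_i)$ after removing states of the first kind. By induction every state is resolved. Part (b) follows from Theorem~\ref{thm:graph}(b).
\end{proof}

\subsection{Convergence}

These results lead to an estimator. Let $\hat P_n$ be the empirical law of the records from $n$ windows, and let $P_\theta$ be the law predicted by $\theta=(\ell,p^0)$. Write $\|P-P'\|=\sup_w|P(w)-P'(w)|$. Let $\Theta_j$ be the compact set of parameters whose rates lie in $[1/j,j]$. Take the smallest $j\le n$ for which some $\theta\in\Theta_j$ has $\|P_\theta-\hat P_n\|\le n^{-1/4}$, or $j=n$ if there is none. Then set
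\begin{equation}
\hat\theta_n=(\hat\ell_n,\hat p^0_n)\in\operatorname*{argmin}_{\theta\in\Theta_j}\|P_\theta-\hat P_n\|,\qquad
\hat{\dot S}_n=\dot S(\hat\ell_n).\label{eq:estimator}
\end{equation}

\begin{proposition}
Suppose that every state is resolved, as in Theorem~\ref{thm:lattice}(b). For almost all rates, $\hat{\dot S}_n\to\dot S$ almost surely. If the windows start in the steady state and the fit imposes $p^0=p^*$, the error is $O(n^{-1/2})$ in probability.
\end{proposition}

\begin{proof}
Let $P$ be the true law, and enumerate the countably many records. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} gives
\[
\Pr\big(\|\hat P_n-P\|>2\varepsilon\big)\le2e^{-2n\varepsilon^2}.
\]
Hence $\|\hat P_n-P\|=O(n^{-1/2})$ in probability, and almost surely $\|\hat P_n-P\|\le n^{-1/4}$ for all large $n$.

Each $P_\theta(w)$ is continuous in $\theta$ and these probabilities sum to one, so $\theta\mapsto P_\theta$ is continuous in norm. A set $\Theta_j$ that contains no exact fit therefore has laws at a positive distance from $P$. The selected $j$ is eventually the first that contains an exact fit, and then
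\[
\|P_{\hat\theta_n}-P\|\le2\|\hat P_n-P\|\to0 .
\]
By compactness and Theorem~\ref{thm:graph}(b), $\hat\ell_n\to\ell$.

With steady-state windows, the probabilities of the records are real-analytic functions of $\ell$ alone. If their Jacobian had rank below $2E$ everywhere, the constant rank theorem would give an open set of rates, each lying on a curve of rates with the same law. This contradicts uniqueness. Some $2E$ records therefore have a Jacobian determinant that is nonzero almost everywhere. Near such a point, $\|P_{\ell'}-P_\ell\|\ge c|\ell'-\ell|$ for some $c>0$. The stated rate follows, since $\dot S$ is smooth in $\ell$.
\end{proof}

\section{Illustration}

First consider Hill's transporter, and suppose that only its two empty states, facing inward and outward, are visible. The four loaded states form a hidden cycle, which carries the transported molecule across the membrane. Cycle counting does not apply. The visible pair is a zero forcing set, however, and the reconstruction is explicit and valid for all positive rates.

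Let $M_j$ be the $2\times2$ block of $M$ at binding level $j=0,1,2$. Let $W_j^+$ and $W_j^-$ be the diagonal matrices of rates from level $j$ to $j+1$ and back. Let $\mathsf G_j(s)$ be the level-$j$ block of the resolvent of $M$ restricted to levels $j$ and above. By Corollary~\ref{cor:moments}, the law of the record determines $\mathsf G_0$. For $j=0,1$,
\begin{equation}
\mathsf G_j(s)^{-1}=s-M_j-W_j^+\mathsf G_{j+1}(s)W_j^-=s-M_j-\frac{W_j^+W_j^-}{s}+O(s^{-2}).
\end{equation}
The expansion gives $M_j$ and $W_j^+W_j^-$. The zero row sums give $W_j^+\mathbf 1=-(M_j+W^-_{j-1})\mathbf 1$, with $W^-_{-1}=0$. This yields $W_j^+$, then $W_j^-$, and then $\mathsf G_{j+1}$. Finally, $\mathsf G_2^{-1}=s-M_2$. All fourteen rates, and hence $\dot S$, are determined without timing. In the same way, Corollary~\ref{cor:moments} removes the need for timing from Burgarth's theorem \cite{Burgarth} that any zero forcing set determines all the rates.

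Next consider a molecule with ten binding sites. It has $1024$ states and $4097$ independent cycles. By Theorem~\ref{thm:lattice}, it suffices to recognize the empty molecule and the ten singly occupied states. Table~\ref{tab:counts} compares this with the other requirements. The entry for cycle counting holds because the hypercube splits into $256$ disjoint squares, none of which may be wholly hidden.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Method & Data & Visible states\\
\hline
Cycle counting \cite{Biddle} & untimed & at least $256$\\
Zero forcing \cite{Burgarth,AIM} & timed & $512$\\
Any use of long-run word frequencies (Eq.~\ref{eq:long}) & untimed & at least $65$\\
Theorem~\ref{thm:lattice}(b), for almost all rates & untimed windows & $11$\\
Any method (Theorem~\ref{thm:lattice}(c)) & timed, steady state & at least $5$\\
\hline
\end{tabular}
\caption{Number of visible states for the exact entropy production of a molecule with ten binding sites.}
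\label{tab:counts}
\end{table}

\section{Discussion}

For an observer of Markovian events, the order of those events in windows of one known length identifies everything that a clock would. This extends the untimed approach of Ref.~\cite{Biddle} to networks with arbitrarily many hidden driven cycles. The windows can be short and need not be stationary. On lattices, the number of visible states required for the exact entropy production depends only on the dimension, whereas cycle counting and zero forcing require a number that grows with the size of the system.

The results have limits. They use repeated windows, and Eq.~\ref{eq:long} shows that the long-run frequencies of a single trajectory cannot replace them. The graph must be known in order to pass from waiting times to $\dot S$. Theorems~\ref{thm:rank}--\ref{thm:lattice} exclude a set of rates of measure zero, which may contain models with exact symmetries. The fit in Eq.~\ref{eq:estimator} is not convex, and I have not bounded the constant in its $n^{-1/2}$ error. I expect that constant to grow rapidly with the size of the hidden network and to be large for very short windows.

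Choosing the window length and any additional visible states so as to minimize the error is a natural next problem. It also remains open whether $d$ suitably placed states can determine $\dot S$ uniquely on a large lattice, rather than up to finitely many values.

\end{document}
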